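# THE EXACT LIL FOR CANONICAL $U$-STATISTICS

Claude

*Autonomous unpublished manuscript*

We find the value of the lim sup and the cluster set in the law of the iterated logarithm for canonical $U$-statistics of arbitrary order $d$, real or Hilbert space valued. No assumptions are made beyond those necessary for the bounded LIL. For $d=2$ the answer takes a spectral form. For every $d\ge2$ we disprove the conjecture of Adamczak and Latała that the lim sup is a function of the quantities which characterize the bounded LIL.

**1. Introduction.** For sums of centered i.i.d. real random variables, the variance both decides whether the LIL holds and gives the constant in it. For canonical $U$-statistics the constant is classical when the kernel $h$ is square integrable. Dehling [6] for $d=2$, and Arcones and Giné [3] in general, proved that under the normalization $(2n\log\log n)^{d/2}$ the cluster set is

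$$\{\mathbb Eh(X_1,\dots,X_d)f(X_1)\cdots f(X_d):\mathbb Ef^2(X_1)\le1\}.$$

Giné and Zhang [10] showed, however, that square integrability is not necessary. Necessary and sufficient conditions for the bounded LIL were found by Giné, Kwapień, Latała and Zinn [8] for $d=2$, and by Adamczak and Latała for all $d$, first for real kernels [1] and then in Hilbert spaces [2].

These results determine the lim sup only up to a factor depending on $d$. Its value is posed as an open problem in [1] and [2], even for real kernels of order 2. The closest result known to us is due to Kwapień, Latała, Oleszkiewicz and Zinn [13], who computed it for special kernels of order 2. In their examples it is a function of the quantities appearing in the necessary and sufficient conditions, and it was conjectured in [1], Section 8, that this is always so.

In this paper we determine the lim sup and the cluster set in general, and we show that the conjecture is false. The main tool is a one-sided comparison between a canonical $U$-statistic and a Gaussian chaos. It holds for convex test functions without any truncation of the kernel, and the sum of its errors along a geometric sequence of sample sizes is controlled by the second moment alone. It is proved by Lindeberg's method, which was applied to multilinear forms in [17, 15] and, in combination with Hilbert space Rosenthal inequalities, to kernels of order 2 in [4]. In the lower bound we truncate conditional second moments, an idea taken from [8, 1].

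**2. Notation.** Let $X_1,X_2,\dots$ be i.i.d. with law $\mathbf P$ on a Polish space $\Sigma$, and let $(H,|\cdot|)$ be a separable real Hilbert space. A kernel is a measurable map $h:\Sigma^d\to H$. The symbols $\mathbb Eh$, $\|h\|_p$ and $L^p$ refer to $\mathbf P^d$.

As in [1], $I_d=\{1,\dots,d\}$, $I_n^d$ is the set of $\mathrm i\in\{1,\dots,n\}^d$ with distinct coordinates, $\mathbb E_I$ is integration in the variables indexed by $I\subseteq I_d$, and $\mathrm{LL}\,x=\log\log(x\vee e^e)$. We put

$$U_n(h)=\sum_{\mathrm i\in I_n^d}h(X_{i_1},\dots,X_{i_d}),\qquad a_n=(2n\,\mathrm{LL}\,n)^{d/2},\qquad u_s=\exp(e^s).$$

Thus $\mathrm{LL}\,u_s=s$ for $s\ge1$. An integrable kernel is *canonical* if $\mathbb E_jh=0$ for all $j$. The Hoeffding projection $\pi_d=\prod_j(\mathrm{Id}-\mathbb E_j)$ has norm at most $1$ on $L^2$ and at most $2^d$ on $L^1$. Symmetrization of a kernel is denoted by $\mathrm{sym}$.

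Let $W$ be the centered Gaussian process on $L^2(\mathbf P)$ with $\mathbb EW(f)W(f')=\mathrm{Cov}(f(X_1),f'(X_1))$. For $g=v\,f_1\otimes\dots\otimes f_d$ with $v\in H$, let $G(g)$ be $v$ times the Wick product of $W(f_1),\dots,W(f_d)$ (see [11]). This extends linearly and continuously to $L^2$, and

$$G(g)=G(\pi_d\,\mathrm{sym}\,g),\qquad \mathbb E|G(g)|^2=d!\,\|\pi_d\,\mathrm{sym}\,g\|_2^2 .$$

Let $W_1,W_2,\dots$ be independent copies of $W$. For $V=\sum\alpha_iW_i$ we define $G(g;V)$ in the same way, with $V$ in place of $W$. It is a homogeneous polynomial of degree $d$ in $\alpha$ and has the law of $|\alpha|^dG(g)$. We write $G_n(g)=G(g;W_1+\dots+W_n)$ and $G_0=U_0=0$.

Constants $L$ are universal and constants $L_d$ depend only on $d$. Constants $K$ may also depend on $h$ and on fixed parameters such as $\varepsilon$. All of them may change from line to line.

**3. The main results.** As in [1], we test $h$ against bounded kernels. Ours come from changes of the Gaussian measure.

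DEFINITION 1. For $s\ge1$ let $\mathcal Z_s$ be the set of $H$-valued, $W$-measurable random variables $Z$ with $\mathbb E|Z|\le1$ and $|Z|\le e^s$. Define $k_Z\in L^2$ by

$$\mathbb E\langle g,k_Z\rangle=\mathbb E\langle G(g),Z\rangle\qquad\text{for all }g\in L^2 .$$

For an integrable kernel $h$ put

$$[h]_s=\sup\{\mathbb E\langle h,k_Z\rangle:Z\in\mathcal Z_s,\ \|k_Z\|_\infty\le u_s\},\qquad\Lambda(h)=\limsup_{s\to\infty}\frac{[h]_s}{(2s)^{d/2}}.$$

For $H=\mathbb R$ define $[h]_s^+$ and $\Lambda^+(h)$ in the same way, using only $Z\ge0$.

EXAMPLE. Let $f$ be bounded, with mean $0$ and variance $1$. The density $Z=\exp(\sqrt{2s}\,W(f)-s)$ has $k_Z=(2s)^{d/2}f^{\otimes d}$, and most of its mass lies where $Z=e^{s+O(\sqrt s)}$. So the formula of [3] corresponds to shifts of $W$. When $\mathbb Eh^2=\infty$, other changes of measure may do better.

THEOREM 1. *Let $h:\Sigma^d\to H$ be symmetric and canonical, with*

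$$\mathbb E\frac{|h|^2}{(\mathrm{LL}\,|h|)^d}<\infty.\tag{1}$$

*Then, whether or not $\Lambda(h)$ is finite,*

$$\limsup_{n\to\infty}\frac{|U_n(h)|}{a_n}=\Lambda(h)\qquad a.s.$$

*If $H=\mathbb R$, then almost surely*

$$\limsup_{n\to\infty}\frac{U_n(h)}{a_n}=\Lambda^+(h),\qquad\liminf_{n\to\infty}\frac{U_n(h)}{a_n}=-\Lambda^+(-h),$$

*and for $\Lambda(h)<\infty$ the cluster set of $U_n(h)/a_n$ is $[-\Lambda^+(-h),\Lambda^+(h)]$.*

REMARK. It is proved in [2] (and in [10, 1] for $H=\mathbb R$) that a symmetric kernel with $\limsup|U_n(h)|/a_n<\infty$ a.s. is canonical and satisfies (1). For all other symmetric kernels the lim sup is a.s. infinite, by the Hewitt–Savage law. Hence Theorem 1 gives its value for every symmetric kernel.

In Hilbert spaces the cluster set is described by a Gaussian series, in the spirit of the criteria known for sums [12, 7]. Put

$$h_s=\pi_d(h\mathbf 1_{\{|h|\le u_s^{2d}\}}).$$

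Given $n$, let $s=s(n)$ be the least power of two with $s\ge\mathrm{LL}\,n$, and set

$$A_n=\{\mathbb E_{J^c}|h_s|^2\le s^dn^{\#J}\text{ for all }\varnothing\ne J\subseteq I_d\},\qquad\Gamma_n=\frac{G(h_s\mathbf 1_{A_n})}{(2\,\mathrm{LL}\,n)^{d/2}}.$$

THEOREM 2. *If $h$ is as in Theorem 1 and $\Lambda(h)<\infty$, then the cluster set of $U_n(h)/a_n$ in $H$ is almost surely*

$$\mathcal C=\Big\{x\in H:\sum_n\frac1n\mathbb P(|\Gamma_n-x|<\varepsilon)=\infty\text{ for all }\varepsilon>0\Big\}.$$

For real kernels of order 2 the Gaussian process can be eliminated.

THEOREM 3. *Let $d=2$, $H=\mathbb R$, and let $h$ be as in Theorem 1. Then almost surely*

$$\limsup_{n\to\infty}\frac{U_n(h)}{2n\log\log n}=\limsup_{u\to\infty}\frac1{2\log\log u}\sup_k\mathbb Eh(X_1,X_2)k(X_1,X_2).$$

*The supremum is over symmetric canonical kernels $k$ with $\|k\|_\infty\le u$ whose eigenvalues $\kappa_j$, as operators on $L^2(\mathbf P)$, satisfy*

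$$\kappa_j>-1,\qquad\sum_j(\kappa_j-\log(1+\kappa_j))\le2\log\log u .$$

Finally, for a real kernel and a partition $\mathcal J$ of $I_d$ into $\deg\mathcal J$ blocks, let

$$\|h\|_{\mathcal J,u}=\sup\Big\{\mathbb Eh\prod_{J\in\mathcal J}f_J((X_j)_{j\in J}):\|f_J\|_2\le1,\ \|f_J\|_\infty\le u\Big\},$$

$$D_{\mathcal J}(h)=\limsup_{u\to\infty}\frac{\|h\|_{\mathcal J,u}}{(\mathrm{LL}\,u)^{(d-\deg\mathcal J)/2}}.$$

By [1], a symmetric canonical kernel satisfies the bounded LIL if and only if all the $D_{\mathcal J}(h)$ are finite. The conjecture mentioned above asserts that these numbers determine the lim sup.

THEOREM 4. *For every $d\ge2$ there are real symmetric canonical kernels $h^\lambda$, $0<\lambda\le1$, satisfying the bounded LIL, such that no $D_{\mathcal J}(h^\lambda)$ depends on $\lambda$, while $\Lambda(h^\lambda)$ is strictly increasing in $\lambda$.*

**4. Preliminaries.** We treat the two-sided and one-sided problems together. From now on either $q(x)=|x|$, or $H=\mathbb R$ and $q(x)=x_+$. In the second case $\mathcal Z_s$ is restricted to $Z\ge0$, and $[h]_s$, $\Lambda$ stand for $[h]_s^+$, $\Lambda^+$.

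4.1. *A dual formula.* For an integrable $H$-valued random variable $Y$ let

$$\rho_s(Y)=\inf_{t\ge0}\{t+e^s\mathbb E(q(Y)-t)_+\}.$$

This is the expected shortfall of $q(Y)$ at level $e^{-s}$ (cf. [16]). It is sublinear in $Y$, nondecreasing in $s$, and at least $\mathbb Eq(Y)$. Directly from the definition,

$$\rho_s(Y)<t\quad\Longrightarrow\quad\mathbb E(q(Y)-t)_+\le te^{-s}.\tag{2}$$

If $Y$ is $W$-measurable, then

$$\rho_s(Y)=\max_{Z\in\mathcal Z_s}\mathbb E\langle Y,Z\rangle.\tag{3}$$

Indeed, $\mathbb E\langle Y,Z\rangle\le t+e^s\mathbb E(q(Y)-t)_+$ for all $Z\in\mathcal Z_s$ and $t\ge0$. Equality holds when $t$ is an upper $e^{-s}$-quantile of $q(Y)$ and $Z$ is $e^sY/|Y|$ on $\{q(Y)>t\}$, a suitable multiple of $Y/|Y|$ on $\{q(Y)=t>0\}$, and $0$ elsewhere. This $Z$ is a function of $Y$.

All moments of an $H$-valued Gaussian chaos of order $d$ are equivalent ([5], Section 3.2). Also $\mathbb EY_+=\mathbb E|Y|/2$ for centered real $Y$. Hence, by Hölder's inequality, for symmetric canonical $g\in L^2$, $t\ge0$ and $p>1$,

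$$\|g\|_2\le L_d\rho_s(G(g)),\qquad\mathbb E(q(G(g))-t)_+\le L_{d,p}\|g\|_2\,\mathbb P(q(G(g))>t)^{1-1/p}.\tag{4}$$

LEMMA 1. *For every integrable $h$,*

$$[h]_s=\inf_{g\in L^2}\{\rho_s(G(g))+u_s\|h-g\|_1\}.$$

PROOF. Both sides are Lipschitz in $h\in L^1$, so we may assume $h\in L^2$. The right side is a continuous sublinear functional on $L^2$, hence the supremum of the linear functionals $k\in L^2$ which it dominates. It dominates $k$ if and only if both $\rho_s\circ G$ and $u_s\|\cdot\|_1$ do.

The second condition means that $\|k\|_\infty\le u_s$. The first means that $k\in\{k_Z:Z\in\mathcal Z_s\}$, because this set is convex and weakly compact and, by (3), has support function $\rho_s\circ G$. □

LEMMA 2. *If $q=|\cdot|$, $g\in L^2$ and $0\le M<N$, then*

$$\rho_s\big(N^{-d/2}(G_N(g)-G_M(g))\big)\le L_d\sqrt{1-M/N}\,\rho_s(G(g)).$$

PROOF. Let $V'=N^{-1/2}\sum_{i\le M}W_i$, $V''=(N-M)^{-1/2}\sum_{M<i\le N}W_i$ and $p(\theta)=G(g;V'+\theta V'')$. This is a polynomial of degree at most $d$, and $\rho_s(p(\theta))\le2^{d/2}\rho_s(G(g))$ for $|\theta|\le1$. Since $\rho_s$ is a norm, Lagrange interpolation bounds the norms of its coefficients by $L_d\rho_s(G(g))$. The variable in the lemma is $p(\sqrt{1-M/N})-p(0)$. □

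4.2. *Test functions.* For $\phi:H\to\mathbb R$ of class $C^3$, let $\|\phi\|_*$ be the supremum of the norms of its first three derivatives. Fix a smooth convex $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi(x)=x-2$ on $[3,\infty)$. For $t\ge0$ put $\phi_t(x)=\chi(q(x)-t)$.

The function $\phi_t$ is convex. It vanishes on $\{q\le1\}$, and on $\{q\ge1\}$ the first three derivatives of $q$ are bounded. Therefore

$$\|\phi_t\|_*\le L,\qquad(q-t-2)_+\le\phi_t\le(q-t)_+ .\tag{5}$$

4.3. *A Rosenthal type inequality.* Let

$$\Psi(x)=x^3\quad(0\le x\le1),\qquad\Psi(x)=3x-2\quad(x\ge1).$$

This function is convex and 3-Lipschitz, with $\Psi(x)\le x^3$, and $\Psi(x)\ge x$ for $x\ge1$. Below, $\Phi$ denotes either $\Psi$ or $x^3$. In both cases $\Phi(\lambda x)\le(1+\lambda^3)\Phi(x)$.

For independent centered Hilbert space valued variables $Y_j$, with $\sigma^2=\sum\mathbb E|Y_j|^2$, we have

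$$\mathbb E\Phi\Big(\Big|\sum Y_j\Big|\Big)\le L\Big(\Phi(\sigma)+\sum\mathbb E\Phi(|Y_j|)\Big).\tag{6}$$

For $x^3$ this is Rosenthal's inequality (see [14], Theorem 6.20). For $\Psi$ and $\sigma\ge1$ the left side is at most $3\sigma$. For $\sigma<1$, split each $Y_j$ into the centered parts corresponding to $|Y_j|\le1$ and $|Y_j|>1$. Then use $\Psi(x+y)\le x^3+3y$, Rosenthal's inequality for the first sum, and the triangle inequality for the second.

We iterate (6), as is done for powers in [9].

LEMMA 3. *Let $\xi_1,\xi_2,\dots$ be i.i.d. bounded centered vectors in $\mathbb R^m$ with identity covariance. Let $\eta_1,\dots,\eta_N$ be independent, each distributed as $\xi_1$ or as a standard Gaussian vector. If $B$ is a symmetric $r$-linear map from $\mathbb R^m$ to a Hilbert space and $|c_{\mathrm j}|\le1$, then*

$$\mathbb E\Phi\Big(N^{-r/2}\Big|\sum_{\mathrm j\in I_N^r}c_{\mathrm j}B(\eta_{j_1},\dots,\eta_{j_r})\Big|\Big)\le L_r\sum_{0\le a\le b\le r}N^b\,\mathbb E\Phi\big(N^{-b/2}\|B(\xi_1,\dots,\xi_a,\cdot)\|_{HS}\big).$$

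PROOF. By the decoupling inequality for convex functions ([5], Theorem 3.1.1), we may take the $r$ arguments from independent copies of the sequence $(\eta_j)$. For any decoupled array $(Y_{\mathrm j})$ of Hilbert space valued canonical summands,

$$\mathbb E\Phi\Big(\Big|\sum_{\mathrm j}Y_{\mathrm j}\Big|\Big)\le L^r\sum_{J\subseteq I_r}\sum_{\mathrm j_J}\mathbb E\Phi\Big(\Big(\sum_{\mathrm j_{J^c}}\mathbb E_{J^c}|Y_{\mathrm j}|^2\Big)^{1/2}\Big).$$

This follows by induction on $r$. Apply (6) conditionally in the last index. The resulting terms involve norms of $(r-1)$-fold sums, with values in the original space or in a direct sum of $L^2$ spaces.

In our case, for $\#J=b$, the argument of $\Phi$ on the right is at most $N^{-b/2}\|B(\eta_{\mathrm j_J},\cdot)\|_{HS}$, by isotropy. There are at most $N^b$ choices of $\mathrm j_J$. It remains to integrate out the Gaussian arguments one at a time, using $\mathbb E\Phi(|T\gamma|)\le L\Phi(\|T\|_{HS})$ for linear $T$ and standard Gaussian $\gamma$. □

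**5. Comparison with a Gaussian chaos.** For a symmetric $g\in L^2$ and $0\le a\le d$ put

$$V_ag(x_1,\dots,x_a)=\big(\mathbb E|g(x_1,\dots,x_a,X_{a+1},\dots,X_d)|^2\big)^{1/2},$$

$$\mathcal E_N^\Phi(g)=N^{-1/2}\|g\|_2+\sum_{b=1}^d\sum_{a=0}^bN^b\,\mathbb E\Phi(N^{-b/2}V_ag),\qquad\mathcal E_N=\mathcal E_N^\Psi .$$

LEMMA 4. *If $N_{k+1}\ge\theta N_k$ for some $\theta>1$, then*

$$\sum_{k\ge1}\mathcal E_{N_k}(g)\le L_{d,\theta}(\|g\|_2^2+1/N_1).$$

*Moreover, $\sum_{n\ge N}n^{-1}\mathcal E_n(g)\le L_d(\|g\|_2^2+1/N)$.*

PROOF. For $x\ge0$, the number $N^b\Psi(N^{-b/2}x)$ equals $x^3N^{-b/2}$ if $N^{b/2}\ge x$, and is at most $3xN^{b/2}$ otherwise. Its sum over $N=N_k$ is thus at most $L_{d,\theta}x^2$. Since $\mathbb E(V_ag)^2=\|g\|_2^2$, the first claim follows. For the second, maximize $\mathcal E_n(g)$ in each dyadic block, and apply the first claim to the even and odd blocks separately. □

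Let $g^{[N]}$ be $g$ multiplied by the indicator of the symmetric set

$$\{\mathbb E_{J^c}|g|^2\le N^{\#J}\text{ for all }\varnothing\ne J\subseteq I_d\}.$$

Then

$$\|g-g^{[N]}\|_1\le\sum_{a=1}^d\binom da\mathbb EV_ag\,\mathbf 1_{\{V_ag>N^{a/2}\}}\le2^dN^{-1/2}\|g\|_2^2.\tag{7}$$

PROPOSITION 1. *Let $g\in L^2$ be symmetric and canonical, and let $\|\phi\|_*\le1$.*

(i) *If $\phi$ is convex and $0\le M<N$, then*

$$\mathbb E\phi\Big(\frac{U_N(g)-U_M(g)}{N^{d/2}}\Big)\le\mathbb E\phi\Big(\frac{G_N(g)-G_M(g)}{N^{d/2}}\Big)+L_d\mathcal E_N(g).$$

(ii) *If $\|g\|_2^2\le N$, then*

$$|\mathbb E\phi(N^{-d/2}U_N(g))-\mathbb E\phi(G(g^{[N]}))|\le L_d\mathcal E_N(g).$$

PROOF. *Step* 1. *Reduction to finite dimension.* All the terms in (i) are continuous in $g\in L^2$. Taking conditional expectations with respect to powers of finite $\sigma$-fields, we may assume that

$$g(x_1,\dots,x_d)=A(e(x_1),\dots,e(x_d)).$$

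Here $e=(e_1,\dots,e_m)$ is an orthonormal system of bounded centered functions, and $A$ is symmetric and $d$-linear.

Put $\xi_i=e(X_i)$ and $\gamma_i=(W_i(e_l))_{l\le m}$, so that $\|A(\xi_1,\dots,\xi_a,\cdot)\|_{HS}=V_ag(X_1,\dots,X_a)$. Let $c_{\mathrm i}=\mathbf 1_{\{\max_ji_j>M\}}$ and

$$Q(y_1,\dots,y_N)=N^{-d/2}\sum_{\mathrm i\in I_N^d}c_{\mathrm i}A(y_{i_1},\dots,y_{i_d}).$$

Then $Q(\xi)=N^{-d/2}(U_N(g)-U_M(g))$. The variable $N^{-d/2}(G_N(g)-G_M(g))$ differs from $Q(\gamma)$ by the Wick ordered terms with a repeated index. There are at most $d^2N^{d-1}$ of them, and terms whose multiindices are not permutations of each other are orthogonal. The difference therefore has $L^2$ norm at most $L_dN^{-1/2}\|g\|_2$, and it suffices to compare $Q(\xi)$ with $Q(\gamma)$.

*Step* 2. *One replacement.* Fix $i$ and write

$$Q(\xi_1,\dots,\xi_{i-1},y,\gamma_{i+1},\dots,\gamma_N)=R+Ty,$$

where $T$ is linear and $(R,T)$ is independent of $(\xi_i,\gamma_i)$. Let $\tau=\|T\|_{HS}$, and let $\mathbb E'$ denote integration in $\xi_i,\gamma_i$. We claim that

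$$\mathbb E'\phi(R+T\xi_i)-\mathbb E'\phi(R+T\gamma_i)\le L\big(\mathbb E'\Psi(|T\xi_i|)+\Psi(\tau)\big).\tag{8}$$

If $\tau\ge1$, the left side is at most $2\tau\le2\Psi(\tau)$. Suppose that $\tau<1$. For all $z\in H$,

$$\phi(R+z)\le\phi(R)+\phi'(R)z+\tfrac12\phi''(R)(z,z)+2\Psi(|z|).$$

For $|z|\le1$ this is Taylor's formula. For $|z|>1$ it follows from the Lipschitz bound and from $\phi''\ge0$; this is where convexity enters.

On the Gaussian side, Taylor's formula has expected remainder at most $\mathbb E'|T\gamma_i|^3\le L\tau^3=L\Psi(\tau)$. The terms of order one and two have equal expectations on the two sides, so (8) follows.

*Step* 3. *Proof of* (i). Apply Lemma 3 with $r=d-1$ twice. For $T\xi_i$, apply it conditionally on $\xi_i$, with $B=dN^{-1/2}A(\xi_i,\cdot)$. For $\tau$, take $B=dN^{-1/2}A$, regarded as a $(d-1)$-linear map into the Hilbert–Schmidt operators. We get

$$N\,\mathbb E\Phi(|T\xi_i|)+N\,\mathbb E\Phi(\tau)\le L_d\mathcal E_N^\Phi(g).\tag{9}$$

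Summing (8) over $i$ and taking $\Phi=\Psi$ proves (i).

*Step* 4. *Proof of* (ii). Let $f=g^{[N]}$. The kernel $\pi_df$ is bounded, so its approximations from Step 1 converge in $L^3$. Repeat Steps 1–3 for $\pi_df$ with $M=0$, using Taylor's formula on both sides and (9) with $\Phi=x^3$. This gives

$$|\mathbb E\phi(N^{-d/2}U_N(\pi_df))-\mathbb E\phi(G(f))|\le L_d\mathcal E_N^{x^3}(\pi_df).$$

We have $\|V_a\pi_df\|_3\le2^d\|V_af\|_3$. Also $V_af\le V_ag\,\mathbf 1_{\{V_ag\le N^{b/2}\}}$ whenever $a\le b$ and $b\ge1$; for $a=0$ this uses $\|g\|_2^2\le N$. Hence $\mathcal E_N^{x^3}(\pi_df)\le L_d\mathcal E_N(g)$.

Next write $g-f=\sum_{J\ne\varnothing}f_J$, where $|f_J|\le|g|\mathbf 1_{\{\mathbb E_{J^c}|g|^2>N^{\#J}\}}$. Let $a=\#J$. In $U_N(\pi_df_J)$ use the triangle inequality in the indices from $J$, and the conditional second moment in the others. This yields

$$\begin{aligned}N^{-d/2}\mathbb E|U_N(\pi_df_J)|&\le L_dN^{a/2}\,\mathbb E(\mathbb E_{J^c}|f_J|^2)^{1/2}\\&\le L_dN^{a/2}\,\mathbb EV_ag\,\mathbf 1_{\{V_ag>N^{a/2}\}}\le L_d\mathcal E_N(g).\end{aligned}$$

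Since $g=\pi_df+\sum_J\pi_df_J$ and $\phi$ is 1-Lipschitz, (ii) follows. □

**6. The value of the lim sup.** In this section and the next, $h$ is as in Theorem 1, $U_n=U_n(h)$ and $\Lambda=\Lambda(h)$.

6.1. *Approximating kernels.* Let $\sigma_s^2=\mathbb E|h|^2\mathbf 1_{\{|h|\le u_s^{2d}\}}$, so that $\|h_s\|_2\le\sigma_s$. The inequality $|h|\le u_s^{2d}$ implies $\mathrm{LL}\,|h|\le s+\log2d$. Hence (1) gives

$$\sum_j\beta^{-jd}\sigma_{\beta^j}^2<\infty\quad\text{for every }\beta>1,\qquad\sigma_s^2=o(s^d).\tag{10}$$

The function $(\mathrm{LL}\,x)^d/x$ is eventually decreasing, so (1) also gives, for large $s$,

$$\|h-h_s\|_1\le Ks^du_s^{-2d}\le u_s^{-d}.\tag{11}$$

Fix $\varepsilon\in(0,1)$ and write

$$s'=(1+\varepsilon)s,\qquad s''=(1+2\varepsilon)s,\qquad\delta_s=e^{-(1+2\varepsilon/3)s},$$

$$\mathcal N_s=\{2^k:e^{s'}/2\le k\le e^{s'}\}.$$

For $N\in\mathcal N_s$ put $g_N=\pi_d(h_{s'}^{[N]})$. We have $u_{s'}^{(\log2)/2}\le N\le u_{s'}$ and $(\log2)/4>1/6$. So (7), (10) and (11) show that for large $s$

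$$\|g_N\|_2\le\sigma_{s'},\qquad\|h-g_N\|_1\le u_{s'}^{-1/6}.\tag{12}$$

By Lemma 4, for any symmetric kernel $g$ with $\|g\|_2\le s^d$,

$$\#\{N\in\mathcal N_s:\mathcal E_N(g)>\delta_s\}\le L_ds^{2d}/\delta_s=o(\#\mathcal N_s).\tag{13}$$

Call $N\in\mathcal N_s$ *regular* if $\mathcal E_N(h_{s'})\le\delta_s$. By (13), the proportion of regular $N$ tends to one. For large $s$ and regular $N$, Proposition 1(ii) and (11) give

$$|\mathbb E\phi(N^{-d/2}U_N)-\mathbb E\phi(G(g_N))|\le L_d\|\phi\|_*\delta_s .\tag{14}$$

The next lemma shows that one of the kernels $g_N$ is good enough to replace a minimizer in Lemma 1.

LEMMA 5. *If $\Lambda<\infty$, then for every large $s$ there is $N\in\mathcal N_s$ with*

$$\rho_s(G(g_N))\le[h]_{s''}+4 .$$

PROOF. Choose $g$ within $1$ of the infimum in Lemma 1 at level $s''$, and let $g^*=\pi_d\,\mathrm{sym}\,g$. Then

$$\rho_{s''}(G(g^*))\le[h]_{s''}+1=O(s^{d/2}),\qquad\|h-g^*\|_1\le Ks^{d/2}/u_{s''}.$$

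By (4), $\|g^*\|_2\le s^d$ for large $s$. By (13) there is a regular $N$ with $\mathcal E_N(g^*)\le\delta_s$. Note also that $N^{d/2}\|h-g^*\|_1\le\delta_s$ for large $s$.

Now (14) and Proposition 1(i) yield, for all $t\ge0$,

$$\mathbb E\phi_t(G(g_N))\le\mathbb E\phi_t(N^{-d/2}U_N(g^*))+L_d\delta_s\le\mathbb E\phi_t(G(g^*))+L_d\delta_s .$$

Since $\delta_s=o(e^{-s})$, (5) gives $\rho_s(G(g_N))\le\rho_s(G(g^*))+3$. □

6.2. *The upper bound.* We prove it in a form that also covers increments.

PROPOSITION 2. *Assume that $\Lambda<\infty$. Let $0\le M_k<N_k$ be integers with $\liminf N_{k+1}/N_k>1$. Let $c$ be a constant such that*

$$\rho_s\big(N_k^{-d/2}(G_{N_k}(g)-G_{M_k}(g))\big)\le c\rho_s(G(g))$$

*for all $k,s,g$. Then for every $\eta>0$,*

$$\sum_k\mathbb P\Big(\max_{M_k\le n\le N_k}q(U_n-U_{M_k})>(c\Lambda+\eta)a_{N_k}\Big)<\infty .$$

PROOF. Let $\beta=1+\varepsilon$ and $s=\beta^j$, with $j$ large. Consider those $k$ for which

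$$\beta^{-2}s<\mathrm{LL}\,N_k\le\beta^{-1}s .\tag{15}$$

There are at most $Ke^{s/\beta}$ of them. For all of them we use the same kernel $g$, the one given by Lemma 5. Put

$$t=c(\Lambda+\varepsilon)(2\beta^2s)^{d/2}+1,\qquad b=\varepsilon s^{d/2},$$

so that $c\rho_s(G(g))<t$. Write $N=N_k$ and $M=M_k$.

Since $g$ is canonical, $U_n(g)$ is a martingale. Therefore

$$\phi_{t/b}\big(b^{-1}N^{-d/2}(U_n(g)-U_M(g))\big),\qquad M\le n\le N,$$

is a nonnegative submartingale. Doob's inequality, Proposition 1(i) for $g/b$, (5) and (2) give

$$\mathbb P\Big(\max_{M\le n\le N}q(U_n(g)-U_M(g))\ge(t+3b)N^{d/2}\Big)\le\frac tbe^{-s}+L_d\mathcal E_N(g/b).$$

By (12) and Markov's inequality,

$$\mathbb P\Big(\sum_{\mathrm i\in I_N^d}|h-g|(X_{i_1},\dots,X_{i_d})\ge N^{d/2}\Big)\le u_s^{d/2}u_{s'}^{-1/6}\le e^{-s}.$$

If $\varepsilon$ is small enough and $j$ is large, then $t+3b+1\le(c\Lambda+\eta)(2\,\mathrm{LL}\,N)^{d/2}$. So by Lemma 4 and (12), the terms of our series with $k$ satisfying (15) add up to at most

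$$K\big(e^{s/\beta-s}+s^{-d}\sigma_{\beta s}^2+1/u_{s/\beta^2}\big).$$

By (10) this is summable over $s=\beta^j$. □

Take $N_k=\lfloor\theta^k\rfloor$, $M_k=0$ and $c=1$. The Borel–Cantelli lemma, with $\theta\downarrow1$ and $\eta\downarrow0$, gives

$$\limsup_nq(U_n)/a_n\le\Lambda\qquad\text{a.s.}\tag{16}$$

6.3. *The lower bound.* We may assume $\Lambda>0$. Let $0<\lambda<\Lambda$ and $t=\lambda(2s)^{d/2}$. We let $s\to\infty$ along a sequence on which $[h]_s\ge t+6$.

*Step* 1. *Probabilities at regular times.* By Lemma 1 and (12), $\rho_s(G(g_N))\ge t+5$ for all $N\in\mathcal N_s$. Thus

$$\mathbb E(q(G(g_N))-t-4)_+\ge e^{-s}.$$

Since $\|g_N\|_2\le s^d$, (4) with $p$ large gives $\mathbb P(q(G(g_N))>t+4)\ge e^{-(1+\varepsilon/2)s}$.

The function $\phi_t-\phi_{t+1}$ lies between the indicators of $\{q\ge t+4\}$ and $\{q>t+1\}$. So (14) shows that for regular $N$

$$\mathbb P\big(q(U_N)>(t+1)N^{d/2}\big)\ge\tfrac12e^{-(1+\varepsilon/2)s}.\tag{17}$$

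*Step* 2. *Independent blocks.* By (13) we can choose regular $N_1<\dots<N_r$ with $N_{l+1}\ge e^{3s}N_l$ and $r\ge e^{s'}/(20s)$. Let $n_l=N_1+\dots+N_l$ and $n_0=0$. Let $\tilde U_l$ be the $U$-statistic with kernel $h$ based on $X_i$, $n_{l-1}<i\le n_l$.

The variables $\tilde U_l$ are independent, and $re^{-(1+\varepsilon/2)s}\to\infty$. By (17), with probability tending to one, $q(\tilde U_l)>(t+1)N_l^{d/2}$ for some $l\le r$.

The difference $U_{n_l}-\tilde U_l$ has at most $dn_{l-1}n_l^{d-1}\le L_de^{-3s}N_l^d$ summands. Use the second moment for $h_{s'}$ and the first moment for $h-h_{s'}$. By (11),

$$\sum_{l\le r}\mathbb P(|U_{n_l}-\tilde U_l|\ge N_l^{d/2})\le L_de^{s'}\big(e^{-3s}\sigma_{s'}^2+u_{s'}^{-1/2}\big)\to0 .$$

Hence, with probability tending to one, $q(U_{n_l})\ge tN_l^{d/2}$ for some $l$. Uniformly in $l$, we have $n_l\to\infty$, $n_l/N_l\to1$ and $\mathrm{LL}\,n_l\le s'+1$. Almost surely the event just described occurs for infinitely many $s$, so

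$$\limsup_nq(U_n)/a_n\ge\lambda(1+\varepsilon)^{-d/2}\qquad\text{a.s.}$$

Letting $\lambda\uparrow\Lambda$ and $\varepsilon\downarrow0$ gives equality in (16).

PROOF OF THEOREM 1. The choice $q=|\cdot|$ gives the first assertion. For $H=\mathbb R$, the choice $q(x)=x_+$ gives $\limsup(U_n)_+/a_n=\Lambda^+(h)$.

By (10) and (11) with $s=\mathrm{LL}\,n$, we have $\mathbb E|U_n|/a_n\to0$. So a subsequence of $U_n/a_n$ tends to $0$ a.s., and the positive part may be dropped. The formula for the lim inf follows by considering $-h$.

Finally, if $\Lambda(h)<\infty$, the cluster set is an interval. This is [1], Theorem 6; it also follows from (19) below. □

**7. The cluster set.** In this section $q=|\cdot|$, $\Lambda<\infty$ and $Y_n=U_n/a_n$.

PROOF OF THEOREM 2. *Step* 1. *Removing the Gaussian variables.* Let $\|\psi\|_*<\infty$ and $s=s(n)$. Apply Proposition 1(ii) to the kernel $s^{-d/2}h_s$ and the function $y\mapsto\psi((s/(2\,\mathrm{LL}\,n))^{d/2}y)$. Together with (11) this gives, for large $n$,

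$$|\mathbb E\psi(Y_n)-\mathbb E\psi(\Gamma_n)|\le L_d\|\psi\|_*\big(\mathcal E_n(s^{-d/2}h_s)+n^{-1/2}\big).$$

Group the integers $n$ according to the value of $s(n)$. Lemma 4 and (10) show that the right side is summable with weights $1/n$. Taking for $\psi$ smooth bump functions centered at $x$, we see that $x\in\mathcal C$ if and only if

$$\sum_n\frac1n\mathbb P(|Y_n-x|<\varepsilon)=\infty\tag{18}$$

for all $\varepsilon>0$.

*Step* 2. *Oscillations.* Let $0<\delta<1$ and $N_k=\lfloor(1+\delta)^k\rfloor$. For large $k$, Lemma 2 allows us to use Proposition 2 with $M_k=N_{k-1}$ and $c=L_d\sqrt\delta$. Since $a_{N_k}/a_{N_{k-1}}\to(1+\delta)^{d/2}$, this and (16) give

$$\limsup_k\max_{N_{k-1}\le n,n'\le N_k}|Y_n-Y_{n'}|\le L_d\sqrt\delta\,\Lambda\qquad\text{a.s.}\tag{19}$$

*Step* 3. *Points outside $\mathcal C$.* Suppose that the series in (18) converges for some $x$ and $\varepsilon$. Choose $n_k\in(N_{k-1},N_k]$ minimizing $\mathbb P(|Y_n-x|<\varepsilon)$. The sums of $1/n$ over these blocks are eventually bounded below, so $\sum_k\mathbb P(|Y_{n_k}-x|<\varepsilon)<\infty$.

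By the Borel–Cantelli lemma and (19) with $\delta\downarrow0$, almost surely the open ball $B(x,\varepsilon)$ contains no cluster point. Countably many such balls cover $H\setminus\mathcal C$.

*Step* 4. *Points of $\mathcal C$.* Let $x\in\mathcal C$ and $\varepsilon,\delta>0$. Maximize $\mathbb P(|Y_n-x|<\varepsilon)$ in each dyadic block, and keep the blocks in a suitable residue class. By (18) we obtain a sequence $n_l$ with

$$n_{l-1}\le\delta n_l,\qquad\sum_l\mathbb P(|Y_{n_l}-x|<\varepsilon)=\infty .$$

Let $\tilde U_l$ be the $U$-statistic based on $X_i$, $n_{l-1}<i\le n_l$. By exchangeability, $U_{n_l}-\tilde U_l$ has the law of $U_{n_l}-U_{n_l-n_{l-1}}$. For $\delta$ small enough, Lemma 2 and Proposition 2 therefore give

$$\sum_l\mathbb P(|U_{n_l}-\tilde U_l|\ge\varepsilon a_{n_l})<\infty .$$

It follows that the independent events $\{|\tilde U_l/a_{n_l}-x|<2\varepsilon\}$ have a divergent sum of probabilities. By both Borel–Cantelli lemmas, $|Y_{n_l}-x|<3\varepsilon$ infinitely often a.s.

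Thus $x$ is a.s. a cluster point. We apply this to a countable dense subset of $\mathcal C$ and use the fact that cluster sets are closed. □

**8. Kernels of order two.** In this section $d=2$ and $q(x)=x_+$.

PROOF OF THEOREM 3. Let $S(s)$ be the supremum in the theorem for $u=u_s$. By Theorem 1 it is enough to show that, for each $\varepsilon>0$ and large $s$,

$$[h]_s^+\le S(s+1),\qquad S(s)\le(1+\varepsilon)[h]^+_{(1+2\varepsilon)s}.\tag{20}$$

*The first inequality.* Let $Z\in\mathcal Z_s$. The kernel $k_Z$ is symmetric and canonical; write $k_Z=\sum\kappa_je_j\otimes e_j$ with orthonormal centered $e_j$, and put $\gamma_j=W(e_j)$. The probability density $Z'=Z+1-\mathbb EZ$ is at most $e^{s+1}$, and $\mathbb EZ'\gamma_j^2=1+\kappa_j$. In particular $\kappa_j>-1$.

Let $Y$ be the density which changes the variances of $\gamma_1,\dots,\gamma_m$ to $1+\kappa_1,\dots,1+\kappa_m$. By nonnegativity of relative entropy,

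$$\tfrac12\sum_{j\le m}(\kappa_j-\log(1+\kappa_j))=\mathbb EZ'\log Y\le\mathbb EZ'\log Z'\le s+1 .$$

Letting $m$ increase proves the first inequality.

*The second inequality.* Let $k=\sum\kappa_je_j\otimes e_j$ be admissible for $S(s)$. Since $\mathbb Ehk\le\mathbb Egk+u_s\|h-g\|_1$, by Lemma 1 it suffices to prove

$$\mathbb Egk\le(1+\varepsilon)\rho_{(1+2\varepsilon)s}(G(g))\qquad\text{for all }g\in L^2,\tag{21}$$

for $s$ larger than a bound depending only on $\varepsilon$. Here we no longer need $k$ to be bounded. We may thus assume that $k$ has finite rank, that $g$ is symmetric and canonical, and that $\mathbb Egk\ge0$.

Choose $R$ such that $x\le(1+\varepsilon)(x-\log(1+x))$ for $x>R$. Let $\nu$ be the measure, with density $Y$, under which the $W(e_j)$ are independent with laws

$$N(0,1+\kappa_j)\ \text{ if }\kappa_j\le R,\qquad N(\pm\sqrt{\kappa_j},1)\ \text{ if }\kappa_j>R,$$

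the rest of $W$ being unchanged. Let $F=G(g)$. The average of $\mathbb E_\nu F$ over the choices of signs is $\mathbb Egk$, so we can fix the signs with $\mathbb E_\nu F\ge\mathbb Egk$.

Under $\nu$, the variable $\log Y$ is a Gaussian polynomial of degree at most 2. Its mean is at most $(1+\varepsilon)s$, and its variance is

$$\tfrac12\sum_{\kappa_j\le R}\kappa_j^2+\sum_{\kappa_j>R}\kappa_j\le Ks .$$

Its fourth central moment is therefore at most $Ks^2$. So the event $A=\{\log Y\le(1+2\varepsilon)s\}$ satisfies $\nu(A^c)\le K/s^2$.

Under $\nu$ the process $W$ has the law of $f\mapsto W(Vf)+\langle\mu,f\rangle$, where $V$ is self-adjoint, $\|V\|^2\le1+R$ and $\|\mu\|_2^2\le Ks$. Consequently

$$\mathrm{Var}_\nu F=2\|VgV\|_{HS}^2+4\|Vg\mu\|_2^2\le Ks\|g\|_2^2 .$$

Using (3) with $Z=Y\mathbf 1_A$, we obtain

$$\rho_{(1+2\varepsilon)s}(F)\ge\nu(A)\mathbb E_\nu F-(\nu(A^c)\mathrm{Var}_\nu F)^{1/2}\ge(1-K/s^2)\mathbb Egk-Ks^{-1/2}\|g\|_2 .$$

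Here $K$ depends only on $\varepsilon$. The first inequality in (4) now yields (21). □

**9. A counterexample.** As in the examples of [10, 13], we use kernels made of blocks living on very different scales. In this section $q=|\cdot|$.

PROOF OF THEOREM 4. *Step* 1. *The construction.* Let $m_j=j!$, $p_j=1/u_{m_j}$ and $M_j=\lfloor m_j/\lambda^2\rfloor$ for $j\ge1$, and let $M_0=0$. Let $X_1=(\zeta,r_1,r_2,\dots)$ have independent coordinates, where the $r_l$ are Rademacher variables, $\mathbb P(\zeta=j)=p_j$ for $j\ge1$, and $\zeta=0$ otherwise. The functions

$$e=r_1,\qquad e_0=r_2,\qquad e_l=p_j^{-1/2}\mathbf 1_{\{\zeta=j\}}r_{l+2}\quad(M_{j-1}<l\le M_j)$$

are centered and orthonormal. Put

$$w=e_0\otimes e_0+\lambda\sum_{l\ge1}e_l\otimes e_l,\qquad h=h^\lambda=\mathrm{sym}(w\otimes e^{\otimes(d-2)}).$$

Let $w^{(j)}$ and $h^{(j)}$ be obtained by keeping only $l\le M_j$. The $i$th block of $w$ has $L^2$ norm at most $\sqrt{m_i}$ and lives on a set of measure $p_i^2$. Hence, as $j\to\infty$, uniformly for $m_j-1\le s<m_{j+1}-1$,

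$$u_s\|h-h^{(j)}\|_1\le u_s\|w-w^{(j)}\|_1\le u_s\sum_{i>j}p_i\sqrt{m_i}\to0 .\tag{22}$$

Moreover $\|w^{(j)}\|_2^2=m_j+O(1)$. So $h$ is canonical and $\mathbb E(h^2\wedge u)=O(\mathrm{LL}\,u)$. Since $d\ge2$, this implies (1) (see [1], Lemma 6).

*Step* 2. *The numbers $D_{\mathcal J}$.* By (22), $\|w\|_{\{1,2\},u_s}\le\sqrt s+o(1)$. For $s=m_j+d$ and large $j$, the test function $w^{(j)}/\|w^{(j)}\|_2$ is admissible. Thus

$$\limsup_{u\to\infty}\|w\|_{\{1,2\},u}/\sqrt{\mathrm{LL}\,u}=1 .$$

There are three cases.

(a) $\deg\mathcal J\le d-2$. Then $\|h\|_{\mathcal J,u}\le\|w\|_{\{1,2\},u^d}$, so $D_{\mathcal J}=0$.

(b) $\deg\mathcal J=d-1$. By symmetry let $\{1,2\}$ be the block of size two. The kernel $h$ is the average of $\binom d2$ terms, indexed by the pair of variables on which $w$ acts. The term indexed by $\{1,2\}$ has norm $\|w\|_{\{1,2\},u}$ for $u\ge1$. Each of the others has norm at most $1$, because $w$ defines an operator of norm $1$ and one of its variables forms a block of $\mathcal J$. So $D_{\mathcal J}=\binom d2^{-1}$.

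(c) $\deg\mathcal J=d$. Then $D_{\mathcal J}$ is the norm of a symmetric $d$-linear form on $L^2(\mathbf P)$. By Banach's theorem it equals the norm of the associated polynomial,

$$f\mapsto\langle f,e\rangle^{d-2}\Big(\langle f,e_0\rangle^2+\lambda\sum_{l\ge1}\langle f,e_l\rangle^2\Big).$$

For $\lambda\le1$ this norm is $\max\{|x|^{d-2}y^2:x^2+y^2\le1\}$.

None of these values depends on $\lambda$.

*Step* 3. *A Gaussian computation.* The variable $G(h^{(j)})$ has the law of $F_{M_j}$, where

$$F_M=\mathrm{He}_{d-2}(\gamma)\Big(\gamma_0^2-1+\lambda\sum_{l=1}^M(\gamma_l^2-1)\Big).$$

Here $\gamma,\gamma_0,\gamma_1,\dots$ are independent standard Gaussian variables and $\mathrm{He}_{d-2}$ is the monic Hermite polynomial. Let $s\to\infty$ and $M\sim s/\lambda^2$. By Cramér's theorem, the vector

$$\Big(\frac\gamma{\sqrt{2s}},\ \frac{\gamma_0}{\sqrt{2s}},\ \frac\lambda{2s}\sum_{l=1}^M(\gamma_l^2-1)\Big)$$

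satisfies the large deviation principle with speed $s$ and good convex rate function $x^2+y^2+R_\lambda(z)$, where

$$R_\lambda(z)=\frac{2\lambda z-\log(1+2\lambda z)}{2\lambda^2}=\int_0^z\frac{2v\,dv}{1+2\lambda v}$$

for $z>-1/(2\lambda)$, and $R_\lambda=\infty$ elsewhere. The variable $F_M/(2s)^{d/2}$ is a polynomial in this vector, and the polynomial converges locally uniformly to $x^{d-2}(y^2+z)$. Put

$$\mu_\lambda=\max\{|x|^{d-2}|y^2+z|:x^2+y^2+R_\lambda(z)\le1\}.$$

For large $s$, the probability that $|F_M|>t(2s)^{d/2}$ is at least $e^{-s}$ if $t<\mu_\lambda$. If $t>\mu_\lambda$, it is at most $e^{-(1+\eta)s}$ for some $\eta>0$. By the definition of $\rho_s$ and by (4),

$$\rho_s(F_M)/(2s)^{d/2}\to\mu_\lambda .\tag{23}$$

*Step* 4. *The value of $\Lambda(h)$.* By Jensen's inequality, $\rho_s(F_M)$ is nondecreasing in $M$. Lemma 1 and (22) therefore give

$$[h]_s\le\rho_s(F_{\lfloor(s+1)/\lambda^2\rfloor})+o(1).$$

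By (23), $\Lambda(h)\le\mu_\lambda$.

Conversely, let $s=m_j+d$, and let $Z$ attain the maximum in (3) for $Y=G(h^{(j)})$. As $Z$ is a function of $Y$, the kernel $k_Z$ lies in the $d$th tensor power of $\mathrm{span}(e,e_0,\dots,e_{M_j})$. Hence, for large $j$,

$$\|k_Z\|_\infty\le\|k_Z\|_2(2+M_j/p_j)^{d/2}\le\sqrt{d!}\,e^s(2+M_j/p_j)^{d/2}\le u_s .$$

So $[h]_s\ge\mathbb Ehk_Z=\mathbb Eh^{(j)}k_Z=\rho_s(F_{M_j})$. By (23), $\Lambda(h)=\mu_\lambda$.

It remains to see that $\mu_\lambda$ is strictly increasing. Since $R_\lambda(-z)\ge R_\lambda(z)$ for $z\ge0$, there is a maximizer with $z\ge0$. It has $z>0$: otherwise $y\ne0$, and since $R_\lambda(z)<z$ for small $z>0$, we could gain by decreasing $y^2$ and increasing $z$. For $z>0$, $R_\lambda(z)$ is strictly decreasing in $\lambda$. So increasing $\lambda$ allows us to increase $z$ while keeping $x$ and $y$. □

**10. Final remarks.**

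REMARK. For $d=2$ the kernels of Section 9 have $D_{\{1\}\{2\}}=D_{\{1,2\}}=1$. For $0<\lambda\le1/2$, maximizing $1+z-R_\lambda(z)$ gives

$$\limsup_{n\to\infty}\frac{|U_n(h^\lambda)|}{2n\log\log n}=1-\frac1{2\lambda}-\frac{\log(1-\lambda)}{2\lambda^2}\qquad\text{a.s.}$$

These values fill the interval $(5/4,\,2\log2]$. Thus the lim sup depends on the distribution of the eigenvalues, and not only on their maximum and the growth of the sum of their squares.

REMARK. For $d\ge3$ the formula of Theorem 1 still involves a Gaussian chaos, and we do not give a counterpart of Theorem 3. Our proofs use the Hilbert structure of $H$, and they do not cover kernels with values in general Banach spaces.
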